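\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{invariantagain}{Theorem \ref{thm:invariant}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cat}{\mathsf{Cat}}

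\begin{document}

\title{Dwyer pushouts are \texorpdfstring{$(\infty,1)$}{(infinity,1)}-categorical: a proof by joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pushout of 1-categories may cease to be a pushout when its vertices are regarded as $(\infty,1)$-categories. Hackney, Ozornova, Riehl, and Rovelli showed that this cannot happen if one leg of the span is a Dwyer map. This note gives a short proof that stays within simplicial sets. The nerve of a category is built from the nerve of any sieve by attaching joins of comma categories with simplices. For a Dwyer map these comma categories are empty or have terminal objects, so up to inner anodyne extension the same cells are attached before and after pushing out.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The nerve lets us treat any 1-category as an $(\infty,1)$-category, but gluing can give different answers in the two settings. For example, let $\cA$ be the group $\mathbb{Z}$ viewed as a category with one object, and let $\cA^\triangleright$ be the result of adjoining a terminal object. Collapsing $\cA\subset\cA^\triangleright$ to a point leaves the category $\bullet\to\bullet$. Collapsing $N\cA\subset N(\cA^\triangleright)$ to a point leaves a simplicial set with the homotopy type of the 2-sphere.

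The following condition, from \cite[Definition 4.1]{Thomason}, rules out such behavior. Recall that a full subcategory $\cA\subset\cB$ is a \emph{sieve} if every arrow with codomain in $\cA$ has domain in $\cA$. Its \emph{complement} is the full subcategory on the remaining objects.

\begin{defn}[Thomason]\label{defn:Dwyer}
Let $I\colon\cA\hookrightarrow\cB$ be the inclusion of a sieve, and let $\cW\subset\cB$ be the full subcategory of objects that receive an arrow from $\cA$. We call $I$ a \textbf{Dwyer map} if $\cA\hookrightarrow\cW$ has a right adjoint $R$ with identity unit.
\end{defn}

Our purpose is to give a simple proof of the following theorem of Hackney, Ozornova, Riehl, and Rovelli. A \emph{weak categorical equivalence} is a weak equivalence of the Joyal model structure.

\begin{thm}[{\cite[Theorem 1.5]{HORR}}]\label{thm:main}
For every pushout of categories
\begin{equation}\label{eq:square}\tag{$\ast$}
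\begin{tikzcd}
\cA \arrow[d, "I"', hook]\arrow[r, "F"]\arrow[dr, phantom, "\ulcorner" very near end] & \cC \arrow[d, "J"]\\
\cB \arrow[r, "G"'] & \cD
\end{tikzcd}
\end{equation}
with $I$ a Dwyer map and $F$ arbitrary, the comparison map
\[ j\colon N\cB\amalg_{N\cA}N\cC\to N\cD \]
is a weak categorical equivalence.
\end{thm}

Thomason had shown that $j$ is a weak homotopy equivalence \cite[Proposition 4.3]{Thomason}. The stronger statement has a model-independent form.

\begin{thm}[{\cite[Theorem 1.6]{HORR}}]\label{thm:invariant}
Pushouts along Dwyer maps are preserved by the inclusion of $(\infty,1)$-categories $\Cat_1\hookrightarrow\Cat_{(\infty,1)}$.
\end{thm}

Several proofs are known. The published one \cite{HORR}, which replaced a longer argument with quasi-categories \cite{HORRv2}, passes to simplicial categories. It relies on the Bergner model structure, its left properness, and its Quillen equivalence with the Joyal model structure. Sattler \cite{Sattler} and Haine, Ramzi, and Steinebrunner \cite[\S5.2]{HRS} compute the mapping spaces of the $(\infty,1)$-categorical pushout by Kan extension between presheaf $(\infty,1)$-categories, a method that also handles spans of $(\infty,1)$-categories. Henry \cite[\S7]{Henry} presents the categories involved by convergent rewrite systems and applies a quasi-categorical version of Brown's collapsing scheme.

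The proof given here needs no second model, no higher presheaves, and no rewriting. The sieves $\cA\subset\cB$ and $\cC\subset\cD$ have the same complement $\cV$. We build $N\cB$ from $N\cA$ by attaching one join $N(\cA/v_0)\star\Delta^n$ for each nondegenerate simplex $v_0\to\dots\to v_n$ of $N\cV$, and we build $N\cD$ from $N\cC$ likewise. The comma categories $\cA/v_0$ and $\cC/v_0$ are both empty or have corresponding terminal objects. Up to inner horns they can be replaced by those objects, and then the two constructions attach the same cells.

About the Joyal model structure \cite{Joyal} we use only that its cofibrations are the monomorphisms and that inner anodyne maps are weak equivalences. As in any model category whose objects are all cofibrant \cite[13.1.2, 15.10.12]{Hirschhorn}:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:proper} a pushout of a weak equivalence along a cofibration is a weak equivalence;
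\item\label{M:union} a levelwise weak equivalence between two sequences of cofibrations induces a weak equivalence on colimits.
\end{enumerate}

The ingredients have precedents, although we prove each of them. Lemma~\ref{lem:pushout} is the standard description of a Dwyer pushout; see \cite[Construction 1.2]{Schwede} or \cite[\S2]{HORR}. Lemma~\ref{lem:join} is a case of Joyal's lemma on joins \cite[Lemma 2.1.2.3]{HTT}. Filtrations like that of Proposition~\ref{prop:cells} occur in Lurie's construction of Kan extensions \cite[\S4.3.2]{HTT} and in Joyal's theory of cylinders; see \cite[\S3]{Campbell}. Filling inner horns by means of the counit goes back to \cite{HORRv2}; see also \cite{OR}. Closest to our argument is Henry's, which also compares two simplicial sets by matching the cells that do not come from inner horns \cite[\S3]{Henry}. What we add is that the decomposition into joins exhibits these cells directly.

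In \S\ref{sec:categories}, we describe the category $\cD$. In \S\ref{sec:sieves}, we decompose the nerve of a category relative to a sieve. In \S\ref{sec:nerves}, we prove the two theorems. We then show that $j$ is inner anodyne when $F$ is injective, and discuss the other classes of functors considered in \cite{HORR}.

\section{Pushouts in categories}\label{sec:categories}

Let $\cA\subset\cB$ be a sieve with complement $\cV$. For $v\in\cV$, write $\cA/v$ for the comma category of arrows $a\to v$ with $a\in\cA$. In the case of a Dwyer map, put $\cU=\cV\cap\cW$. Then $\cA/v$ is empty for $v\notin\cU$, while for $v\in\cU$ the counit $\varepsilon_v\colon Rv\to v$ is a terminal object of $\cA/v$. Pushing out preserves this situation.

\begin{lem}\label{lem:pushout}
In the pushout \eqref{eq:square}, $J$ is the inclusion of a sieve, and $G$ identifies $\cV$ with its complement. The category $\cC/v$ is empty for $v\notin\cU$ and has terminal object $G\varepsilon_v$ for $v\in\cU$.
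\end{lem}

\begin{proof}
Given a functor $S\colon\cU\to\cE$, form a category $\cM(S)$ by adding to $\cE\amalg\cV$ one arrow $\nu_uf\colon e\to u$ for each $u\in\cU$ and each $f\colon e\to Su$ in $\cE$. Composition is given by
\[ g\circ(\nu_uf)\circ h=\nu_{u'}(Sg\circ f\circ h) \]
for $h$ in $\cE$ and $g\colon u\to u'$ in $\cV$; note that $u'$ is again in $\cU$. A functor $\cM(S)\to\cX$ amounts to functors $H\colon\cE\to\cX$ and $H'\colon\cV\to\cX$ together with a natural transformation $\alpha\colon HS\Rightarrow H'|_\cU$, the arrow $\nu_uf$ being sent to $\alpha_u\circ Hf$.

Restrict $R$ to $\cU$. By adjunction, $\nu_uf\mapsto\varepsilon_u\circ f$ defines an isomorphism $\cM(R)\cong\cB$. A cocone under $\cB\leftarrow\cA\to\cC$ with vertex $\cX$ therefore amounts to $H\colon\cC\to\cX$, $H'\colon\cV\to\cX$, and $\alpha\colon HFR\Rightarrow H'|_\cU$. Hence $\cD\cong\cM(FR)$, with $G(\varepsilon_u\circ f)=\nu_uFf$, and the claims hold by construction.
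\end{proof}

\section{Nerves of sieves}\label{sec:sieves}

Recall that a simplex of the join $K\star Z$ is a simplex of $K$, a simplex of $Z$, or a pair consisting of one of each. The functor $-\star Z$ preserves connected colimits, and the nerve takes joins of categories to joins of simplicial sets. As usual, $\partial\Delta^0=\varnothing$.

\begin{lem}[Joyal]\label{lem:join}
Let $K\subset L$ be the nerve of an inclusion of categories $\cK\subset\cL$, and suppose some object $t$ is terminal in both. Then for every $n\geq0$ the inclusion
\[ (K\star\Delta^n)\cup(L\star\partial\Delta^n)\subset L\star\Delta^n \]
is inner anodyne.
\end{lem}

\begin{proof}
The class of all monomorphisms $K\subset L$ satisfying the conclusion is closed under pushouts, transfinite composites, and retracts. It contains $\partial\Delta^p\star\Delta^0\subset\Delta^p\star\Delta^0$ for $p\geq0$, since the displayed map is then the inner horn $\Lambda^{p+n+2}_{p+1}\subset\Delta^{p+n+2}$. So it contains $K\star\Delta^0\subset L\star\Delta^0$ for every monomorphism $K\subset L$. In our case $K\subset L$ is a retract of this map, by sending the cone point to $t$.
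\end{proof}

Now let $\cA\subset\cB$ be any sieve, with complement $\cV$. A simplex of $N\cB$ is a chain
\[ a_0\to\dots\to a_p\to v_0\to\dots\to v_q \]
with $a_i\in\cA$ and $v_i\in\cV$, where either part may be empty. Call $v_0\to\dots\to v_q$ its \emph{tail}. The simplices whose tail is empty or lies in the $n$-skeleton of $N\cV$ form a simplicial subset $X^n$, and
\[ N\cA=X^{-1}\subset X^0\subset X^1\subset\cdots,\qquad \textstyle\bigcup_nX^n=N\cB. \]

For a simplex $\sigma\colon[n]\to\cV$, put $K_\sigma=N(\cA/\sigma(0))$. There is a functor $(\cA/\sigma(0))\star[n]\to\cB$ that is the projection on the first factor and $\sigma$ on the second, and that sends the arrow from $a\to\sigma(0)$ to $i$ to the composite $a\to\sigma(0)\to\sigma(i)$. Its nerve carries $K_\sigma\star\Delta^n$ into $X^n$ and $K_\sigma\star\partial\Delta^n$ into $X^{n-1}$.

\begin{prop}\label{prop:cells}
For $n\geq0$, these maps form a pushout square
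\[
\begin{tikzcd}
\coprod_\sigma K_\sigma\star\partial\Delta^n \arrow[r]\arrow[d, hook] & X^{n-1}\arrow[d, hook]\\
\coprod_\sigma K_\sigma\star\Delta^n \arrow[r] & X^n
\end{tikzcd}
\]
in which $\sigma$ ranges over the nondegenerate $n$-simplices of $N\cV$.
\end{prop}

\begin{proof}
It suffices to check that the bottom map restricts to a bijection between the complements of the vertical inclusions. A simplex of $K_\sigma\star\Delta^n$ outside $K_\sigma\star\partial\Delta^n$ consists of a chain $a_0\to\dots\to a_p\to\sigma(0)$, with $p\geq-1$, and a surjection $s\colon[q]\to[n]$. Since $s(0)=0$, its image is this chain continued by the tail $\sigma s$. By the Eilenberg--Zilber lemma, a simplex lies in $X^n$ but not $X^{n-1}$ exactly when its tail has the form $\sigma s$ for such a pair $(\sigma,s)$, and the pair is then unique.
\end{proof}

\section{Pushouts of nerves}\label{sec:nerves}

We now apply this decomposition to both vertical maps of \eqref{eq:square}.

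\begin{mainagain}
For every pushout \eqref{eq:square} with $I$ a Dwyer map, the comparison map $j\colon N\cB\amalg_{N\cA}N\cC\to N\cD$ is a weak categorical equivalence.
\end{mainagain}

\begin{proof}
By Lemma~\ref{lem:pushout}, $\cC\subset\cD$ is also a sieve with complement $\cV$. Write $Y^n\subset N\cD$ and $L_\sigma=N(\cC/\sigma(0))$ for the analogues of $X^n$ and $K_\sigma$. The functor $G$ induces a map between the two squares provided by Proposition~\ref{prop:cells}. Put $P^n=X^n\amalg_{N\cA}N\cC$. By \ref{M:union}, it is enough to show that each induced map $j^n\colon P^n\to Y^n$ is a weak categorical equivalence. We use induction, starting from the identity $j^{-1}$ of $N\cC$.

Let $n\geq0$. If $\sigma(0)\in\cU$, let $T_\sigma=\Delta^0$, included in $K_\sigma$ and $L_\sigma$ as the terminal objects $\varepsilon_{\sigma(0)}$ and $G\varepsilon_{\sigma(0)}$. Otherwise let $T_\sigma=K_\sigma=L_\sigma=\varnothing$. We obtain $P^n$ from $P^{n-1}$ by attaching the joins $K_\sigma\star\Delta^n$, and we do so in two steps:
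\[ K_\sigma\star\partial\Delta^n\ \subset\ (T_\sigma\star\Delta^n)\cup(K_\sigma\star\partial\Delta^n)\ \subset\ K_\sigma\star\Delta^n. \]
The first step attaches $T_\sigma\star\Delta^n$ along $T_\sigma\star\partial\Delta^n$. The second is an identity or is inner anodyne by Lemma~\ref{lem:join}. Doing the same for $Y^n$ and $L_\sigma$ gives a commutative diagram
\[
\begin{tikzcd}
\coprod_\sigma T_\sigma\star\partial\Delta^n \arrow[r]\arrow[d, hook] & P^{n-1}\arrow[r, "j^{n-1}"]\arrow[d, hook] & Y^{n-1}\arrow[d, hook]\\
\coprod_\sigma T_\sigma\star\Delta^n \arrow[r] & P'\arrow[r, "j'"]\arrow[d, hook, "\text{inner anodyne}"'] & Y'\arrow[d, hook, "\text{inner anodyne}"]\\
& P^n\arrow[r, "j^n"] & Y^n
\end{tikzcd}
\]
whose upper left square and upper rectangle are pushouts. The upper right square is then a pushout too, so $j'$ is a weak categorical equivalence by \ref{M:proper} and the inductive hypothesis. By two-out-of-three, so is $j^n$.
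\end{proof}

\begin{invariantagain}
Pushouts along Dwyer maps are preserved by the inclusion of $(\infty,1)$-categories $\Cat_1\hookrightarrow\Cat_{(\infty,1)}$.
\end{invariantagain}

\begin{proof}
Since $NI$ is a monomorphism, the domain of $j$ is a homotopy pushout. Theorem~\ref{thm:main} thus says that \eqref{eq:square} is a pushout in $\Cat_{(\infty,1)}$. Its vertices lie in the full subcategory $\Cat_1$, so it is also the pushout there.
\end{proof}

The next refinement is deduced in \cite[\S4]{HORR} from a recognition theorem of Stevenson for inner anodyne maps. Here it can be read off from the filtration.

\begin{cor}\label{cor:anodyne}
If $I$ is a Dwyer map and $F$ is injective on objects and arrows, then $j$ is inner anodyne.
\end{cor}

\begin{proof}
The formula for $G$ in the proof of Lemma~\ref{lem:pushout} shows that $\cB$ and $\cC$ are subcategories of $\cD$ with intersection $\cA$. So $j$ is the composite of the inclusions $N\cB\cup Y^{n-1}\subset N\cB\cup Y^n$ for $n\geq0$. As $N\cB\cap Y^n=X^n$, Proposition~\ref{prop:cells} for the two sieves exhibits the $n$th inclusion as a pushout of the coproduct of the maps
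\[ (K_\sigma\star\Delta^n)\cup(L_\sigma\star\partial\Delta^n)\subset L_\sigma\star\Delta^n. \]
Each of these is an identity or is inner anodyne by Lemma~\ref{lem:join}.
\end{proof}

Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:invariant}, extends by the same means to all the further examples listed in \cite[\S3]{HORR}.

\begin{ex}\label{ex:more}$\quad$
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item It holds for opposites of Dwyer maps, since taking opposites preserves nerves, pushouts, and weak categorical equivalences.
\item It holds for retracts of Dwyer maps, such as the pseudo-Dwyer maps of \cite{Cisinski}. Suppose $I'\colon\cA'\to\cB'$ is a retract of $I$, with retraction $r\colon\cA\to\cA'$ on domains. Any span $(I',F')$ is a retract of the span $(I,F'r)$, so its comparison map is a retract of a weak categorical equivalence.
\item It holds for $\cA\subset\cA^\triangleright$ when $\cA$ is discrete on two objects $a,a'$. Here $\cV$ consists of the cone point $v$, and $\cD$ is obtained from $\cC$ by freely adjoining $v$ and arrows $Fa\to v\leftarrow Fa'$. Thus $\cC/v\cong\cC/Fa\amalg\cC/Fa'$. Repeat the proof of Theorem~\ref{thm:main} with $T_v=K_v=N\cA$. The map $T_v\to L_v$ is a coproduct of two inclusions of terminal objects, so it lies in the class considered in the proof of Lemma~\ref{lem:join}.
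\end{enumerate}
\end{ex}

\begin{rmk}\label{rmk:flat}
The theorems are also stated in \cite{HORR} for suitably injective functors $I$ that are \emph{discretely flat}, meaning that $\cB\amalg_\cA(-)$ preserves Dwyer--Kan equivalences of simplicial categories under $\cA$. This hypothesis already expresses the conclusion in Bergner's model, so only a change of model remains. We include that formal step for completeness. It is essentially the argument of \cite{HORR}, we claim no simplification of it, and nothing above depends on it.

The Bergner model structure is left proper, and rigidification $\mathfrak{C}$ is a left Quillen equivalence to it from the Joyal model structure \cite[A.3.2.4, 2.2.5.1]{HTT}. Ordinary categories are fibrant simplicial categories whose coherent nerves are their nerves, so with $Q=\mathfrak{C}N$ the counits $Q\cX\to\cX$ are weak equivalences. The square \eqref{eq:square} remains a pushout of simplicial categories, because the inclusion of categories has a right adjoint.

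Factor $QF$ as a cofibration $Q\cA\to\cZ$ followed by a weak equivalence, and put $\cC'=\cA\amalg_{Q\cA}\cZ$. By left properness and two-out-of-three, $\cC'\to\cC$ is a weak equivalence. Hence so are both maps in
\[ Q\cB\amalg_{Q\cA}\cZ\longrightarrow\cB\amalg_\cA\cC'\longrightarrow\cD, \]
the first by left properness and the second by flatness. The source is the homotopy pushout, which gives Theorem~\ref{thm:invariant} for $I$. If $I$ is injective on objects and arrows, then $QI$ is a cofibration, and left properness lets us replace $\cZ$ by $Q\cC$ in the source. The resulting weak equivalence $\mathfrak{C}(N\cB\amalg_{N\cA}N\cC)\to\cD$ is adjoint to $j$, which gives Theorem~\ref{thm:main} for $I$.
\end{rmk}

\end{document}
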